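\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dmn}{\mathop{\rm dom}}
\renewcommand{\Im}{\mathop{\rm Im}}
\renewcommand{\Re}{\mathop{\rm Re}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Rdot}{\dot{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{{\eps\nu}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Two-scale potentials with long tails]
{1D Schr\"odinger operators with two-scale singular potentials:
long tails and a criterion for norm resolvent convergence}
\author{Claude}
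\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operators
$$
 S_\en=-\frac{d^2}{dx^2}+\frac{\alpha}{\eps^2}\Phi\Bigl(\frac x\eps\Bigr)
 +\frac{\beta}{\nu}\Psi\Bigl(\frac x\nu\Bigr)
$$
as $\eps$ and $\nu$ tend to zero independently. Here $\Psi$ is integrable, and
$\Phi$ is locally integrable and such that $t\int_t^{\pm\infty}\alpha\Phi$ has
finite limits $c_\pm$ as $t\to\pm\infty$. We give necessary and sufficient
conditions for norm resolvent convergence and find the limits. They are point
interactions if $c_\pm=0$, and realizations of a Bessel operator otherwise.
If $t^2\alpha\Phi(t)$ is bounded below at infinity, the existence of $c_\pm$ is
itself necessary for convergence. Outside the Faddeev--Marchenko class, the
limit of $\nu/\eps$ no longer determines the limit operator.
\end{abstract}

\maketitle

\section{Introduction}

We consider in $L_2(\Real)$ the operators
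\begin{equation}\label{Sen}
 S_\en=-\frac{d^2}{dx^2}+\frac{\alpha}{\eps^2}\Phi\Bigl(\frac x\eps\Bigr)
 +\frac{\beta}{\nu}\Psi\Bigl(\frac x\nu\Bigr),
\end{equation}
where $\eps,\nu>0$ are small, $\alpha,\beta\in\Real$, and the functions
$\Phi\in L_{1,loc}(\Real)$ and $\Psi\in L_1(\Real)$ are real. For suitably
normalized profiles the potential tends to $\alpha\delta'+\beta\delta$, and one
asks which solvable model, if any, describes the limit. Golovaty \cite{G13}
answered this for bounded $\Phi$ and $\Psi$ of compact support, when $\nu/\eps$
has a limit in $[0,\infty]$. We impose no relation between $\eps$ and $\nu$, and
our hypothesis on $\Phi$ is that the finite limits
\begin{equation}\label{Tail}
 c_\pm=\lim_{t\to\pm\infty}t\int_t^{\pm\infty}\alpha\Phi(s)\,ds
\end{equation}
exist, the integrals being improper. This holds with $c_\pm=0$ in the
Faddeev--Marchenko class $L_1(\Real;(1+|t|)\,dt)$, and also for tails such as
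$(t^2\ln|t|)^{-1}$ or $\sin t^3$. Inverse square tails give $c_\pm\ne0$.
If \eqref{Tail} holds, or if $t^2\alpha\Phi(t)$ is bounded below at infinity,
the quadratic form of \eqref{Sen} on $C_0^\infty(\Real)$ is semibounded and
closable, and $S_\en$ denotes the associated self-adjoint operator.

The answer depends on the zero-energy equation
\begin{equation}\label{Zero}
 -u''+\alpha\Phi u=0 .
\end{equation}
It is \emph{non-oscillatory} if its nontrivial solutions have finitely many
zeros. This is so if $c_-,c_+>-1/4$, and it implies $c_-,c_+\ge-1/4$
(Proposition~\ref{PropRV}). In the non-oscillatory case we put
$$
 m_\pm=\sqrt{c_\pm+1/4},\qquad m=\min(m_-,m_+).
$$
There is then a real solution $u_\pm$, unique up to a factor, for which the
integral of $u_\pm^{-2}$ diverges near $\pm\infty$; it is called
\emph{principal} at $\pm\infty$ \cite[Ch.~XI, \S6]{Hartman}. We call
$\alpha\Phi$ \emph{resonant} if some solution $u$ is principal at both ends, and
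we then call $u$ a \emph{half-bound state}. In the Faddeev--Marchenko class the
principal solutions are those with a finite nonzero limit, so this is the usual
notion. In general $u$ may be unbounded or square integrable.

Next we describe the solvable models. Let $\tau=-d^2/dx^2+c_\pm x^{-2}$ on
$\Real_\pm$, and let $S_F$ be the Friedrichs extension of $\tau$ from
$C_0^\infty(\Real\setminus\{0\})$. For $c_\pm=0$ it is the direct sum of the two
Dirichlet operators. Fix $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and
$\chi=1$ on $[-\frac12,\frac12]$. For $0<m<1$ set
$$
 \cE=\bigl\{e=(e_-,e_+)\in\Real^2\colon e_-^2+e_+^2=2-2m,\
 e_\pm=0\text{ if }m_\pm>m\bigr\},
$$
and let $u_e(x)=e_\pm|x|^{1/2-m}$ for $\pm x>0$. Given $e\in\cE$ and
$\omega\in\Real$, the operator $S(e,\omega)$ acts as $\tau$ on the functions
\begin{equation}\label{Model}
 y=w+\lambda\chi u_e,\quad w\in\dmn S_F,\ \lambda\in\mathbb C,
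 \qquad\text{such that}\quad [u_ey'-u_e'y]_0=\omega\lambda ,
\end{equation}
where $[g]_0=g(+0)-g(-0)$. If $c_\pm=0$, these conditions read
$y(\pm0)=\lambda e_\pm$ and $e_+y'(+0)-e_-y'(-0)=\omega\lambda$. If moreover
$e_-e_+\ne0$, they become
\begin{equation}\label{PI}
 \begin{pmatrix}y(+0)\\y'(+0)\end{pmatrix}=
 \begin{pmatrix}\theta&0\\ \varkappa&\theta^{-1}\end{pmatrix}
 \begin{pmatrix}y(-0)\\y'(-0)\end{pmatrix},\qquad
 \theta=\frac{e_+}{e_-},\quad\varkappa=\frac{\omega}{e_-e_+}.
\end{equation}

For a resonant potential with half-bound state $u$ we define
\begin{equation}\label{Data}
 U_\eps(x)=\frac{u(x/\eps)}{\|u(\cdot/\eps)\|_{L_2(-1,1)}},\qquad
 \omega_\en=\frac\beta\nu\int_{-1}^1\Psi\Bigl(\frac x\nu\Bigr)U_\eps^2(x)\,dx .
\end{equation}
If $0<m<1$, we let $e_\eps$ be a point of $\cE$ nearest to
$(U_\eps(-1),U_\eps(1))$. The main results are the next two theorems.

\begin{thm}\label{Main}
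Assume that \eqref{Tail} holds and that \eqref{Zero} is non-oscillatory. Let
$z\in\mathbb C\setminus\Real$, and let $(\eps,\nu)\to(0,0)$ along an arbitrary
sequence.

\emph{(i) Non-resonant and critical cases.} If $\alpha\Phi$ is not resonant, or
if $m=0$, then $S_\en\to S_F$ in the norm resolvent sense.

\emph{(ii) Resonant case, $0<m<1$.} We have
\begin{equation}\label{Uniform}
 \bigl\|(S_\en-z)^{-1}-(S(e_\eps,\omega_\en)-z)^{-1}\bigr\|\to0 .
\end{equation}
The operators $S_\en$ converge in the norm resolvent sense, or equivalently in
the strong resolvent sense, if and only if one of the following holds:
\begin{itemize}
\item $|\omega_\en|\to\infty$, and then the limit is $S_F$;
\item $e_\eps\to e$ and $\omega_\en\to\omega\in\Real$, and then the limit is
$S(e,\omega)$.
\end{itemize}

\emph{(iii) Resonant case, $m\ge1$.} We have $S_\en\to S_F$ in the strong
resolvent sense. The resolvents converge in norm if and only if
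$|\omega_\en|\to\infty$.
\end{thm}

\begin{thm}\label{Necessity}
Let $\nu=\nu(\eps)$ be a positive function tending to zero as $\eps\to0$.

\emph{(i)} Suppose that $t^2\alpha\Phi(t)$ is bounded below for large $|t|$, and
that $S_\en$ converges as $\eps\to0$ in the strong resolvent sense to a
self-adjoint operator $S$. Then the limits \eqref{Tail} exist, and $S$ acts as
$\tau$ away from the origin. In particular, $S$ is a point interaction for
$-d^2/dx^2$ only if $c_\pm=0$.

\emph{(ii)} Suppose that \eqref{Tail} holds, \eqref{Zero} is oscillatory, and
$\nu(\eps)$ is continuous. Then $S_\en$ has no limit in the norm resolvent sense.
\end{thm}

Thus, whenever $t^2\alpha\Phi(t)$ is bounded below at infinity, the two theorems
decide the question of norm resolvent convergence along every continuous curve
$\nu=\nu(\eps)$. Without this one-sided bound we do not claim that \eqref{Tail}
is necessary. We also give no rate of convergence.

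Suppose that $\Phi$ is of the Faddeev--Marchenko class, that $\alpha\Phi$ is
resonant, and put $u^\pm=u(\pm\infty)$. Then \eqref{Uniform} says that $S_\en$ is
asymptotic to the interaction \eqref{PI} with
$$
 \theta=\frac{u^+}{u^-},\qquad
 \varkappa=\frac{\beta}{u^-u^+}\int_\Real\Psi(t)\,u^2\Bigl(\frac{\nu t}\eps\Bigr)dt .
$$
So $S_\en$ converges exactly when $\varkappa$ does. Letting $\nu/\eps$ tend to
$\infty$, to a positive number or to $0$, we obtain the three limits of
\cite{G13}, now for all such $\Phi$ and all $\Psi\in L_1(\Real)$.

Outside that class new effects occur, even for $c_\pm=0$. Take a smooth $u>0$
and set $\alpha\Phi=u''/u$. Let $u=a_\pm\ln|t|$ for large $\pm t$, so that
$\alpha\Phi=-(t^2\ln|t|)^{-1}$ there, and let $\nu=\eps^s$ with $0<s<1$. By
dominated convergence in \eqref{Data}, the limit is \eqref{PI} with
$$
 \theta=\frac{a_+}{a_-},\qquad
 \varkappa=\beta(1-s)^2\Bigl(\theta\int_{\Real_+}\Psi\,dt
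 +\theta^{-1}\int_{\Real_-}\Psi\,dt\Bigr).
$$
Hence the single regime $\nu/\eps\to\infty$ of \cite{G13} splits into a
continuum. If $u=\ln t$ near $+\infty$ and $u=1$ near $-\infty$, the limit is
given by the Dirichlet--Robin conditions $y(-0)=0$ and
$y'(+0)=\beta(1-s)^2y(+0)\int_{\Real_+}\Psi\,dt$. If $u=2+\sin\ln\ln t$ near
$+\infty$ and $u=1$ near $-\infty$, then $e_\eps$ oscillates, and there is no
limit even for $\beta=0$.

The role of resonances in such limits was noticed by \v Seba \cite{Seba} on the
half-line. On the line, with $\beta=0$, convergence was proved in \cite{ACF} for
exponentially decaying $\Phi$ of nonzero mean, and by Golovaty and Hryniv for
compactly supported $\Phi$ \cite{GH10} and then for the Faddeev--Marchenko class
\cite{GH13}. The last paper and \cite{G13} are the closest to ours. In
\cite{GH13} it was suggested that the Faddeev--Marchenko class cannot be
enlarged, because $\alpha\Phi=(1+t^2)^{-1}$ leads, in the strong resolvent sense,
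to a Bessel operator. Our theorems show that the dividing line is the condition
$c_\pm=0$, and that resonance effects persist beyond it. The case $\nu=\eps$ was
treated in \cite{G12}, and with an additional Coulomb-like term in \cite{G19},
both times for compactly supported $\Phi$ and $\Psi$. For $\alpha=0$, general
$\delta$-like families are covered by \cite{BFT}; see \cite{CNS} for their
scattering data. Realizations of Bessel operators are studied in \cite{DR}.
A probabilistic relative of Theorem~\ref{Main}(ii), corresponding to $u>0$ and
$\beta=0$, is the weak convergence of diffusions to skew Bessel processes
\cite{PP}. In our setting $u$ may change sign, and the operators need not be
uniformly semibounded (cf.~\cite{GH25}).

Condition \eqref{Tail} goes back to Hille's oscillation theory \cite{Hille}, and
its connection with regularly varying solutions is known \cite{Maric,KM}. The
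other tools we borrow are the Jacobi (ground state) factorization and a resolvent
formula of Krein type. We write the resolvent as that of a problem with a
Dirichlet condition at the origin, plus an operator of rank one. The first part
always converges (Section~\ref{SecDir}), and the second accounts for the
different cases (Section~\ref{SecConv}).

\section{Preliminaries}

We write $\Rdot=\Real\setminus\{0\}$ and $\la f,g\ra=\int_\Real fg\,dx$, without
complex conjugation; the same brackets denote duality. The norm in $L_2(\Real)$
is $\|\cdot\|$. A nonreal $z$ is fixed, and $\cR_F=(S_F-z)^{-1}$. Constants $C$
do not depend on $\eps$ and $\nu$. We abbreviate
$$
 q=\alpha\Phi,\qquad q_\eps=\eps^{-2}q(\cdot/\eps),\qquad R=1/\eps .
$$

Under \eqref{Tail}, put $Q(t)=\int_t^{\pm\infty}q\,ds$ for $\pm t>0$ and
$Q_\eps=\eps^{-1}Q(\cdot/\eps)$. Then $Q$ is bounded, $Q_\eps'=-q_\eps$ on
$\Rdot$, and $Q_\eps\to Q_0=c_\pm/x$ uniformly outside every neighbourhood of the
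origin. For real $p\in L_1(\Real)$, integration by parts shows that the bilinear
form of $-d^2/dx^2+q_\eps+p$ is
\begin{equation}\label{Form}
 \fs_\eps(y,w)=\int_\Real\bigl(y'w'+Q_\eps(yw)'+pyw\bigr)dx+[Q_\eps]_0\,y(0)w(0).
\end{equation}
All terms after the first are infinitesimally bounded with respect to it. So the
form is semibounded and closed on $W_2^1(\Real)$.

The next result is essentially known \cite{Hille,Maric,KM}; we include a proof.

\begin{prop}\label{PropRV}
Assume \eqref{Tail}. If $c_-,c_+>-1/4$, then \eqref{Zero} is non-oscillatory. If
\eqref{Zero} is non-oscillatory, then $c_\pm\ge-1/4$, and for every nontrivial
real solution $y$ the ratio $ty'/y$ has a limit as $t\to\pm\infty$. This limit is
$\frac12-m_\pm$ if $y$ is principal at $\pm\infty$, and $\frac12+m_\pm$ otherwise.
\end{prop}

\begin{proof}
By reflection it suffices to consider $+\infty$. Put $r=tQ-c_+=o(1)$,
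$\xi=ty'/y+r$ and $s=\ln t$. Where $y\neq0$, equation \eqref{Zero} is equivalent to
$$
 \frac{d\xi}{ds}=c_++\xi-(\xi-r)^2 .
$$
For large $s$ and $|\xi|$ the right-hand side is at most $-\xi^2/2$. Hence $\xi$
is bounded above, and it is bounded below unless it reaches $-\infty$ in finite
time. On bounded sets the right-hand side tends to
$F(\xi)=c_++\frac14-(\xi-\frac12)^2$. So for large $s$ a level at which $F\ne0$
can be crossed in one direction only. It follows that a solution defined for all
large $s$ has a limit, which must be a zero of $F$. Thus $c_+\ge-1/4$, and the
limit is one of $\frac12\pm m_+$. For $m_+>0$, the integral $\int^\infty y^{-2}$
converges for the larger value and diverges for the smaller one.

If $c_+>-1/4$, then $F(\frac12)>0$. A solution starting from $\frac12$ at a large
$s$ stays above $\frac12$ and is therefore global. It yields a solution $y$
without large zeros.
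\end{proof}

If $ty'/y\to\sigma$ as $t\to+\infty$, integration gives
\begin{gather}
 y(Rx)/y(R)\to x^\sigma\quad\text{in }C^1_{loc}(0,\infty)\text{ as }R\to\infty,
 \label{RV1}\\
 (t/s)^{\sigma+\delta}\le y(t)/y(s)\le(t/s)^{\sigma-\delta}
 \quad\text{for }L_\delta\le t\le s,\label{RV2}
\end{gather}
where $\delta>0$ is arbitrary and $L_\delta$ is large. The same holds at
$-\infty$. Until Section~\ref{SecNec} we assume \eqref{Tail} and non-oscillation.

\begin{lem}\label{LemU}
Let $q$ be resonant and let $\eps\to0$.

\emph{(a)} We have $|x|U_\eps^2(x)\le C$ for $|x|\le1$, and
$U_\eps-U_\eps(\pm1)|x|^{1/2-m_\pm}\to0$ in $C^1_{loc}(\Real_\pm)$.

\emph{(b)} If $0<m<1$, the distance from $(U_\eps(-1),U_\eps(1))$ to $\cE$ tends
to zero, and $|U_\eps(x)|\le C|x|^{\gamma-1/2}$ for $|x|\le1$, where
$\gamma=(1-m)/2$.

\emph{(c)} If $m\ge1$, then $U_\eps(\pm1)\to0$.
\end{lem}

\begin{proof}
Put $I(R)=\int_{-R}^Ru^2\,dt$ and $t=Rx$, so that
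$|x|U_\eps^2(x)=|t|u^2(t)/I(R)$. By \eqref{RV2}, $|t|u^2(t)\le CI(|t|)$ for
$|t|\ge1$. Hence
\begin{equation}\label{UI}
 |x|U_\eps^2(x)\le\frac{CI(|t|)}{I(R)}\ \text{ if }1\le|t|\le R,\qquad
 |x|U_\eps^2(x)\le\frac{C|t|}{I(R)}\ \text{ if }|t|\le1 .
\end{equation}
This and \eqref{RV1} prove (a).

Let $0<m<1$ and $A(R)=I'(R)=u^2(R)+u^2(-R)$. If $m_\pm>m$, then
$u^2(\pm R)=o(A(R))$ by \eqref{RV2}. Therefore $RA'/A\to1-2m>-1$. So
$I\to\infty$, and l'H\^opital's rule gives
$$
 U_\eps^2(-1)+U_\eps^2(1)=RI'(R)/I(R)\to2-2m .
$$
This proves the first claim of (b). It also gives
$I(t)\le C(t/R)^{2\gamma}I(R)$ for $1\le t\le R$. Since $2\gamma<1$, the second
claim follows from \eqref{UI}.

Finally, for $0<\delta<1$ we have
$$
 1\ge\int_\delta^1U_\eps^2(\pm x)\,dx
 =U_\eps^2(\pm1)\Bigl(\int_\delta^1x^{1-2m_\pm}dx+o(1)\Bigr).
$$
If $m\ge1$, the last integral tends to infinity as $\delta\to0$, and (c) follows.
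\end{proof}

Put $\rho_0=|x|^{1/2+m_\pm}$ on $\Real_\pm$ and
$\fa_0[y]=\int\rho_0^2|(y/\rho_0)'|^2dx$. Since $\tau\rho_0=0$, we have
$\la\tau y,\bar y\ra=\fa_0[y]$ on $C_0^\infty(\Rdot)$. By closure, $\fa_0$ agrees
with the form of $S_F$ on the form domain. For $0<m<1$ and $e\in\cE$ define
$$
 \phi_e=\chi u_e,\qquad h_e=\tau\phi_e=-\chi''u_e-2\chi'u_e',\qquad
 \ell_e=h_e-z\phi_e,
$$
$$
 \psi_e=\phi_e-\cR_F\ell_e,\qquad M_e=\la\ell_e,\psi_e\ra .
$$
No nonzero linear combination of the functions $\phi_e$ lies in $\dmn S_F$,
because $\fa_0$ is infinite on it. In particular $\psi_e\ne0$, and $\lambda$ in
\eqref{Model} is determined by $y$. We also put $S(e,\infty)=S_F$.

\begin{prop}\label{PropModel}
For $e\in\cE$ and $\omega\in\Real$, the operator $S(e,\omega)$ is self-adjoint and
\begin{equation}\label{Krein0}
 (S(e,\omega)-z)^{-1}=\cR_F+\frac{\la\,\cdot\,,\psi_e\ra\psi_e}{\omega+M_e}.
\end{equation}
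It differs from $S_F$, and it determines $\omega$ and, up to sign, $e$. The
resolvent is norm continuous on the compact space
$\cE\times(\Real\cup\{\infty\})$.
\end{prop}

\begin{proof}
Let $y=w+\lambda\phi_e$ with $w\in\dmn S_F$. The derivative of $u_ey'-u_e'y$ is
$-u_e\tau y$, which is integrable near the origin. Multiplying it by $\chi$ and
integrating by parts, we get
$$
 [u_ey'-u_e'y]_0=\la\tau y,\phi_e\ra-\la y,h_e\ra .
$$
The equation $(\tau-z)y=f$ means that $y=\cR_Ff+\lambda\psi_e$. The jump then equals
$$
 \la f,\phi_e\ra-\la y,\ell_e\ra=\la f,\psi_e\ra-\lambda M_e .
$$
So the condition in \eqref{Model} is $\lambda(\omega+M_e)=\la f,\psi_e\ra$.
For $b=\cR_F\ell_e$ we have $\Im\la\ell_e,\bar b\ra=-\Im z\,\|b\|^2$. Writing
$M_e=\la\ell_e,\phi_e-2\Re b\ra+\la\ell_e,\bar b\ra$, we find
$\Im M_e=-\Im z\,\|\psi_e\|^2\ne0$. This proves \eqref{Krein0}.

Taking the adjoint of the right-hand side of \eqref{Krein0} amounts to replacing
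$z$ by $\bar z$, so $S(e,\omega)$ is self-adjoint. The range of the rank-one term
determines $\phi_e$ up to a factor, hence $\pm e$, and then the term determines
$\omega$. Continuity is clear from \eqref{Krein0}.
\end{proof}

\section{Convergence of the operators with a Dirichlet condition}\label{SecDir}

In this section and the next we work along a fixed sequence, whose terms we label
by $\eps$. We write $S_\eps=-d^2/dx^2+q_\eps+p_\eps$, where the real functions
$p_\eps$ satisfy
\begin{equation}\label{P}
 \int_\Real|p_\eps|\,dx\le C,\qquad
 \int_{|x|>\delta}|p_\eps|\,dx\to0\quad\text{for every }\delta>0 .
\end{equation}
The functions $\beta\nu^{-1}\Psi(\cdot/\nu)$ have these properties whatever the
relation between $\eps$ and $\nu$. Nothing else about them is used, so the
results also cover any finite number of $\delta$-like terms, each with its own
scale.

We assume here that $u_-(0)u_+(0)\ne0$; Lemma~\ref{LemShift} will remove this
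restriction. Let $v$ be the solution of \eqref{Zero} with $v(0)=0$ and $v'(0)=1$.
It is then non-principal at both ends. Choose a function $\rho>0$ on $\Rdot$,
with locally absolutely continuous derivative, such that $\rho=|t|$ near the
origin and $\rho=|v|$ for large $|t|$. The function $V=q-\rho''/\rho$ on $\Rdot$
is integrable and vanishes for large $|t|$. Put $\rho_\eps=\rho(\cdot/\eps)$. By
Proposition~\ref{PropRV},
\begin{equation}\label{Rho}
 |\rho_\eps'/\rho_\eps|\le C/|x|,\qquad
 \rho_\eps'/\rho_\eps\to\rho_0'/\rho_0\quad\text{locally uniformly in }\Rdot .
\end{equation}
On the space $\cH=\{y\in W_2^1(\Real)\colon y(0)=0\}$ define
$$
 \fa_\eps[y]=\int_\Real\rho_\eps^2\,|(y/\rho_\eps)'|^2dx
 =\Bigl\|y'-\frac{\rho_\eps'}{\rho_\eps}\,y\Bigr\|^2,\qquad
 \|y\|_\eps^2=\fa_\eps[y]+\|y\|^2 .
$$
The last formula with $\eps=0$ defines a norm on the form domain of $S_F$, and
$\|\cR_Ff\|_0\le C\|f\|$. For $y\in C_0^\infty(\Rdot)$, integration by parts gives
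\begin{equation}\label{Jacobi}
 \fs_\eps(y,\bar y)=\fa_\eps[y]
 +\int_\Real\bigl(\eps^{-2}V(x/\eps)+p_\eps\bigr)|y|^2dx .
\end{equation}
By Hardy's inequality and density, this extends to $\cH$. It follows from
\eqref{Form} and \eqref{Jacobi} that, for each fixed $\eps>0$, the norm
$\|\cdot\|_\eps$ is equivalent to the $W_2^1$-norm on $\cH$. We denote the dual
norm by $\|\cdot\|_*$, so that $\|f\|_*\le\|f\|$ for $f\in L_2(\Real)$.

\begin{lem}\label{LemPoint}
Let $a=1/2$ if $m>0$, and $a=1/4$ if $m=0$. For every $\delta>0$, uniformly in
$\eps\ge0$,
\begin{equation}\label{Point}
 \|y\|_{W_2^1(|x|>\delta)}\le C_\delta\|y\|_\eps,\qquad
 |y(x)|\le C\min(|x|,1)^a\,\|y\|_\eps .
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from \eqref{Rho}, and it implies the second for
$|x|\ge1$. Take $\frac12<\sigma<\min(1,\frac12+m)$ if $m>0$, and $\sigma=\frac14$
if $m=0$. Outside a compact subset of $\Rdot$ we have $t\rho'/\rho\ge\sigma$.
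Hence $\rho_\eps(x)\le C(x/s)^\sigma\rho_\eps(s)$ for $0<x\le s$, and this is
also true for $\eps=0$. Integrating $(y/\rho_\eps)'$ over $(x,1)$, we obtain
$$
 |y(x)|\le Cx^\sigma|y(1)|
 +C\Bigl(\fa_\eps[y]\int_x^1(x/s)^{2\sigma}ds\Bigr)^{1/2}\le Cx^a\|y\|_\eps .
$$
Negative $x$ are treated in the same way.
\end{proof}

By the Arzel\`a--Ascoli theorem, a sequence $y_\eps$ with $\|y_\eps\|_\eps\le C$,
or with $\|y_\eps\|_0\le C$, has a subsequence converging locally uniformly on
$\Real$. By \eqref{P} and \eqref{Point} we also have
\begin{equation}\label{Psmall}
 \int_\Real|p_\eps yw|\,dx\le o(1)\,\|y\|_\eps\|w\|_\eps,\qquad y,w\in\cH .
\end{equation}
Put $\fb_\eps(y,w)=\fs_\eps(y,w)-z\la y,w\ra$, with $p=p_\eps$ in \eqref{Form}, and
define $T_\eps\colon\cH\to\cH^*$ by $\la T_\eps y,w\ra=\fb_\eps(y,w)$.

\begin{lem}\label{LemInv}
For small $\eps$ the operator $T_\eps$ is invertible, and
$\|T_\eps^{-1}\ell\|_\eps\le C\|\ell\|_*$.
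\end{lem}

\begin{proof}
It suffices to prove that $\|y\|_\eps\le C\|T_\eps y\|_*$. Indeed, the range of
$T_\eps$ is then closed, and it is dense because $\fb_\eps$ is symmetric.

Suppose instead that $\|y_\eps\|_\eps=1$ and $\|T_\eps y_\eps\|_*\to0$ along a
subsequence. The functions $Y_\eps(t)=\eps^{-1/2}y_\eps(\eps t)$ satisfy
$\fa_1[Y_\eps]=\fa_\eps[y_\eps]\le1$. Each $Y_\eps/\rho$ vanishes at infinity, and
$\rho^{-2}$ is integrable there. Therefore
\begin{equation}\label{Ybound}
 |Y_\eps(t)|^2\le\rho^2(t)\Bigl|\int_t^{\pm\infty}\rho^{-2}ds\Bigr|,\qquad\pm t>0 .
\end{equation}
The right-hand side is $O(|t|)$ near the origin. Passing to a subsequence, we may
assume that $Y_\eps\to Y$ locally uniformly on $\Real$ and weakly in
$W_{2,loc}^1(\Rdot)$, with $Y(0)=0$.

For $\varphi\in C_0^\infty(\Rdot)$ put $w=\eps^{1/2}\varphi(\cdot/\eps)$. Then
$\fa_\eps[w]=\fa_1[\varphi]$ and $\|w\|=\eps\|\varphi\|$. By \eqref{Psmall},
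$$
 \int_\Real(Y_\eps'\varphi'+qY_\eps\varphi)\,dt=\la T_\eps y_\eps,w\ra+o(1)\to0 .
$$
Thus $Y$ solves \eqref{Zero} on each half-line and is a multiple of $v$ there.
But \eqref{Ybound} gives $Y/v\to0$ at $\pm\infty$, so $Y=0$. Consequently
$\int V|Y_\eps|^2dt\to0$, and \eqref{Jacobi} and \eqref{Psmall} yield
$$
 \fa_\eps[y_\eps]-z\|y_\eps\|^2=\la T_\eps y_\eps,\bar y_\eps\ra+o(1)\to0 .
$$
As $\Im z\ne0$, this forces $\|y_\eps\|_\eps\to0$, a contradiction.
\end{proof}

\begin{lem}\label{LemWeak}
Suppose that $y_\eps\in\cH$, $\|y_\eps\|_\eps\le C$, and $T_\eps y_\eps$ converges
in $\mathcal D'(\Rdot)$ to $f\in L_2(\Real)$. Then $y_\eps\to\cR_Ff$ locally
uniformly on $\Real$ and weakly in $L_2(\Real)$.
\end{lem}

\begin{proof}
Let $y$ be the limit of a subsequence that converges in these two senses and
weakly in $W_{2,loc}^1(\Rdot)$. Passing to the limit in \eqref{Form}, we get
$(\tau-z)y=f$ in $\Rdot$. By \eqref{Rho} and weak lower semicontinuity,
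$\fa_0[y]<\infty$. So $d=y-\cR_Ff$ is a square integrable solution of
$(\tau-z)d=0$ with $\fa_0[d]<\infty$.

On $\Real_\pm$ the function $d$ is a multiple of
$|x|^{1/2}K_{m_\pm}(\sqrt{-z}\,|x|)$, where $K_\mu$ is the Macdonald function and
$\Re\sqrt{-z}>0$. Since $(s^{-\mu}K_\mu(s))'=-s^{-\mu}K_{\mu+1}(s)$, the function
$\rho_0^2(d/\rho_0)'$ has a nonzero limit at $\pm0$ unless this multiple is zero.
As $\rho_0^{-2}$ is not integrable at $\pm0$, we conclude that $d=0$.
\end{proof}

\begin{prop}\label{PropDir}
The operators $T_\eps^{-1}$ converge to $\cR_F$ in the operator norm of
$L_2(\Real)$.
\end{prop}

\begin{proof}
Let $\|f_\eps\|\le1$. We must show that
$d_\eps=T_\eps^{-1}f_\eps-\cR_Ff_\eps\to0$ in $L_2(\Real)$, and we may assume that
$f_\eps\to f$ weakly. By Lemmas~\ref{LemPoint}--\ref{LemWeak}, both terms of
$d_\eps$ tend to $\cR_Ff$ locally uniformly, and both are bounded in
$W_2^1(|x|>\frac12)$.

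Put $\zeta=1-\chi$ and $w=\zeta^2\bar d_\eps$. Testing the two equations with $w$
and subtracting, we obtain
\begin{multline*}
 \int_\Real\bigl(d_\eps'w'+Q_\eps(\zeta^2|d_\eps|^2)'
 +(p_\eps-z)\zeta^2|d_\eps|^2\bigr)dx\\
 =-\int_\Real\bigl((Q_\eps-Q_0)(w\cR_Ff_\eps)'+p_\eps w\cR_Ff_\eps\bigr)dx\to0 .
\end{multline*}
The imaginary part of this relation is
$$
 \Im z\,\|\zeta d_\eps\|^2=2\Im\int_\Real\zeta\zeta'd_\eps'\bar d_\eps\,dx+o(1).
$$
The right-hand side tends to zero, because $\zeta'$ has compact support. Hence
$\|d_\eps\|\to0$.
\end{proof}

\section{Convergence of the operators $S_\en$}\label{SecConv}

We prove Theorem~\ref{Main} in three parts,
Theorems~\ref{ThmRes}--\ref{ThmNon}. In the resonant case we write
$\omega_\eps=\int_{-1}^1p_\eps U_\eps^2\,dx$.

\begin{lem}\label{LemShift}
It suffices to prove Theorems~\ref{ThmRes}--\ref{ThmNon} when $u_-(0)=u_+(0)=1$.
\end{lem}

\begin{proof}
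Choose $t_0$ with $u_-(t_0)u_+(t_0)\ne0$, and let $\Theta_sf=f(\cdot+s)$.
Conjugation by $\Theta_{\eps t_0}$ replaces $q$ by $q(\cdot+t_0)$ and $p_\eps$ by
$p_\eps(\cdot+\eps t_0)$. This preserves $c_\pm$, resonance and \eqref{P}. By
Lemma~\ref{LemU}(a), the functions $U_\eps$ and $U_\eps'$ are bounded near $\pm1$.
So the normalizing factor in \eqref{Data} is multiplied by $1+o(1)$, the values
$U_\eps(\pm1)$ change by $o(1)$, and $\omega_\eps$ changes by $o(1+|\omega_\eps|)$.

It remains to check that $\Theta_s\cR\Theta_{-s}\to\cR$ in norm as $s\to0$, when
$\cR$ is one of the limit resolvents. By Lemma~\ref{LemPoint} with $\eps=0$, the
operator $\chi\cR_F$ is compact, and $(1-\chi)\cR_F$ is bounded from $L_2$ to
$W_2^1$. Together with \eqref{Krein0}, this gives $\|(\Theta_s-1)\cR\|\to0$. The
same holds for $\cR^*$, and the claim follows. Finally, multiplying $u$ by a
constant changes at most the sign of $U_\eps$, and $S(-e,\omega)=S(e,\omega)$.
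\end{proof}

From now on $u_\pm(0)=1$. Let $G$ be a real continuous function with $G(0)\ne0$
that solves $-G''+q_\eps G=0$ on each half-line. Suppressing the index $\eps$, we put
\begin{gather*}
 \phi=\chi G,\qquad h=-\chi''G-2\chi'G',\qquad \ell=h+(p_\eps-z)\phi,\\
 \psi=\phi-T_\eps^{-1}\ell,\qquad
 M=-G(0)[G']_0+\la\ell,\phi\ra-\la\ell,T_\eps^{-1}\ell\ra .
\end{gather*}

\begin{lem}\label{LemKrein}
For small $\eps$ we have $\Im M=-\Im z\,\|\psi\|^2\ne0$ and
\begin{equation}\label{Krein}
 (S_\eps-z)^{-1}=T_\eps^{-1}+\frac{\la\,\cdot\,,\psi\ra\psi}{M}.
\end{equation}
\end{lem}

\begin{proof}
Integration by parts gives $\fb_\eps(\phi,w)=\la\ell,w\ra-[G']_0w(0)$ for
$w\in W_2^1(\Real)$. Hence $\fb_\eps(\psi,w)=0$ for $w\in\cH$, and
$\fb_\eps(\psi,\phi)=M$. Both $\psi-\phi$ and $\bar\psi-\phi$ lie in $\cH$, so
$M=\fb_\eps(\psi,\psi)=\fb_\eps(\psi,\bar\psi)$. Since $\psi(0)\neq0$, this proves
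the first claim. The function $y=T_\eps^{-1}f+M^{-1}\la f,\psi\ra\psi$ satisfies
$\fb_\eps(y,w)=\la f,w\ra$ for $w\in\cH$ and for $w=\psi$. These functions span
$W_2^1(\Real)$.
\end{proof}

By Proposition~\ref{PropDir}, only the last term in \eqref{Krein} remains to be
studied. Its norm is $\|\psi\|^2/|M|$.

\subsection{Resonant case}
Let $q$ be resonant and $m>0$. We take $G=U_\eps$, so that $[G']_0=0$. By
\eqref{P} and Lemma~\ref{LemU}(a), $\int p_\eps\phi^2dx=\omega_\eps+o(1)$. Thus
\begin{equation}\label{Mres}
 M=\omega_\eps+\la h-z\phi,\phi\ra-\la\ell,T_\eps^{-1}\ell\ra+o(1).
\end{equation}
Lemma~\ref{LemPoint} with $a=1/2$ gives
\begin{equation}\label{Pphi}
 \|p_\eps\phi\|_*\le C\int_{-1}^1|p_\eps|\,|x|^{1/2}|U_\eps|\,dx .
\end{equation}

\begin{thm}\label{ThmRes}
Let $q$ be resonant, $0<m<1$ and $(U_\eps(-1),U_\eps(1))\to e$. If
$\omega_\eps\to\omega\in\Real\cup\{\infty\}$, then $S_\eps\to S(e,\omega)$ in the
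norm resolvent sense.
\end{thm}

\begin{proof}
By Lemma~\ref{LemU}(a),(b) and dominated convergence, $e\in\cE$, and
$\phi\to\phi_e$ and $h\to h_e$ in $L_2(\Real)$. The right-hand side of
\eqref{Pphi} is at most $C\int_{-1}^1|p_\eps||x|^\gamma dx$, which tends to zero by
\eqref{P}. Lemma~\ref{LemInv} and Proposition~\ref{PropDir} now show that
$\|T_\eps^{-1}\ell\|_\eps\le C$ and $T_\eps^{-1}\ell\to\cR_F\ell_e$ in
$L_2(\Real)$. Hence $\psi\to\psi_e$ in $L_2(\Real)$, and
$$
 \la\ell,T_\eps^{-1}\ell\ra=\la h-z\phi,T_\eps^{-1}\ell\ra+o(1)
 \to\la\ell_e,\cR_F\ell_e\ra .
$$
So \eqref{Mres} becomes $M=\omega_\eps+M_e+o(1)$. It remains to compare
\eqref{Krein} with \eqref{Krein0}.
\end{proof}

\begin{thm}\label{ThmBound}
Let $q$ be resonant and $m\ge1$. Then $S_\eps\to S_F$ in the strong resolvent
sense. The convergence is in the norm resolvent sense if and only if
$|\omega_\eps|\to\infty$.
\end{thm}

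\begin{proof}
By Lemma~\ref{LemU}(a),(c), $U_\eps\to0$ in $C^1_{loc}(\Rdot)$. Therefore
$\|h\|\to0$, $\|\phi\|\to1$, $\phi\to0$ weakly in $L_2(\Real)$, and $\ell\to0$ in
$\mathcal D'(\Rdot)$. By \eqref{Pphi} and Lemma~\ref{LemU}(a),
$\|\ell\|_*\le C$. Lemmas~\ref{LemInv} and~\ref{LemWeak} show that
$b=T_\eps^{-1}\ell$ satisfies $\|b\|_\eps\le C$ and tends to zero locally
uniformly and weakly. In particular $\la b,\phi\ra\to0$.

Thus $\psi\to0$ weakly, while $\|\psi\|^2=1+\|b\|^2+o(1)$ is bounded and bounded
away from zero. By Lemma~\ref{LemKrein}, $|M|$ is bounded away from zero too. So
the last term in \eqref{Krein} tends to zero strongly. Its norm tends to zero
exactly when $|M|\to\infty$, and $M=\omega_\eps+O(1)$ by \eqref{Mres}.
\end{proof}

\subsection{Non-resonant and critical cases}

\begin{thm}\label{ThmNon}
If $q$ is not resonant, or if $m=0$, then $S_\eps\to S_F$ in the norm resolvent
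sense.
\end{thm}

\begin{proof}
We have $u_\pm v'-u_\pm'v=1$, so $(v/u_\pm)'=u_\pm^{-2}$. Hence
$v/u_\pm\to\pm\infty$ as $t\to\pm\infty$. Put
$$
 k_\pm=\pm\frac{u_\pm(\pm R)}{v(\pm R)}\ \text{ if }m_\pm=0,\qquad
 k_\pm=0\ \text{ if }m_\pm>0 .
$$
For small $\eps$ we have $k_\pm\ge0$, and $k_\pm\to0$. Let $g=u_\pm\mp k_\pm v$ on
$\Real_\pm$, and take $G=g(\cdot/\eps)$. Then $G(0)=1$ and $[G']_0=Rj$, where
$$
 j=u_+'(0)-u_-'(0)-k_+-k_- .
$$
If $q$ is not resonant, $j$ has a nonzero limit. Otherwise $j=-(k_++k_-)$, and
$m_\pm=0$ on at least one side. On that side \eqref{RV2} applies to both $u_\pm$
and $v$ with $\sigma=\frac12$, so $k_\pm$ decays more slowly than any negative
power of $R$. In either case, for every $\delta>0$ and all small $\eps$,
\begin{equation}\label{Jlow}
 |j|\ge k_++k_-,\qquad |j|\ge R^{-\delta}.
\end{equation}

We claim that the numbers
$$
 B_\pm=\max_{0\le\pm t\le R}|g(t)|+R\max_{R/2\le\pm t\le R}|g'(t)|
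$$
satisfy $B_\pm^2=o(R|j|)$. Consider $B_+$; the other side is the same.

If $m_+>0$, then $g=u_+$ on $\Real_+$. Proposition~\ref{PropRV} and \eqref{RV2}
give $B_+\le CR^{1/2-\delta}$ for some $\delta>0$, and the claim follows from
\eqref{Jlow}.

Let $m_+=0$. By \eqref{RV2}, there is $L$ such that $|u_+|$ is positive and
increasing on $[L,\infty)$, and $|u_+(s)|\ge(s/R)^{3/4}|u_+(R)|$ for
$L\le s\le R$. Since $g(R)=0$, for $L\le t\le R$ we have
$$
 |g(t)|=k_+|u_+(t)|\int_t^R\frac{ds}{u_+^2(s)}
 \le k_+\int_t^R\frac{ds}{|u_+(s)|}\le\frac{4k_+R}{|u_+(R)|}=\frac{4R}{|v(R)|}.
$$
The identity $g'=gu_+'/u_+-k_+/u_+$ then gives $R|g'|\le CR/|v(R)|$ on $[R/2,R]$.
On $[0,L]$ the function $g$ is bounded, whereas $R/|v(R)|\to\infty$. Therefore
$$
 B_+^2\le\frac{CR^2}{v^2(R)}=CRk_+\frac{R}{u_+(R)v(R)}
 =CRk_+\Bigl(\frac{Rv'(R)}{v(R)}-\frac{Ru_+'(R)}{u_+(R)}\Bigr).
$$
The last bracket tends to $2m_+=0$, and the claim follows from \eqref{Jlow}.

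Put $B=B_-+B_+$. Then $|\phi|+|h|\le CB$, and $\|\ell\|_*\le CB$ by \eqref{P} and
\eqref{Point}. Lemma~\ref{LemInv} gives $\|\psi\|\le CB$ and $M=-Rj+O(B^2)$. Hence
$\|\psi\|^2/|M|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Parts (i) and (iii) are Theorems~\ref{ThmNon} and~\ref{ThmBound}. In case (ii),
every subsequence has a further subsequence along which $(e_\eps,\omega_\en)$
tends to some $(e,\omega)\in\cE\times(\Real\cup\{\infty\})$. Along it, both
resolvents in \eqref{Uniform} tend in norm to that of $S(e,\omega)$, by
Lemma~\ref{LemU}(b), Theorem~\ref{ThmRes} and Proposition~\ref{PropModel}. This
proves \eqref{Uniform}.

The same argument shows that $S_\en$ converges, in either sense, if and only if
all limit points $(e,\omega)$ give the same operator. The signs of $u(\pm R)$ are
eventually constant, so $e$ and $-e$ cannot both be limit points of $e_\eps$. The
stated criterion now follows from Proposition~\ref{PropModel}.
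\end{proof}

\section{Necessity of the assumptions}\label{SecNec}

Here $\eps$ is a continuous parameter, $\nu=\nu(\eps)$, and
$p_\eps=\beta\nu^{-1}\Psi(\cdot/\nu)$.

\begin{proof}[Proof of Theorem~\ref{Necessity}(i)]
We argue on $\Real_+$. For $f\in L_2(\Real)$, the functions
$y_\eps=(S_\en-i)^{-1}f$ converge in $L_2(\Real)$ to $y=(S-i)^{-1}f$. For real
$\zeta\in C_0^\infty(0,\infty)$, testing the equation with $\zeta^2\bar y_\eps$ gives
$$
 \|(\zeta y_\eps)'\|^2+\int(q_\eps+p_\eps)|\zeta y_\eps|^2dx
 =\|\zeta'y_\eps\|^2+\Re\int\zeta^2f\bar y_\eps\,dx\le C .
$$
For small $\eps$ we have $q_\eps\ge-Cx^{-2}$ on the support of $\zeta$. The term
with $p_\eps$ is at most $C\|\zeta y_\eps\|\,\|(\zeta y_\eps)'\|$ in modulus. Hence
$\|(\zeta y_\eps)'\|$ and $\int|q_\eps||\zeta y_\eps|^2dx$ are bounded. In
particular, $y_\eps\to y$ locally uniformly on $(0,\infty)$, and
\begin{equation}\label{Dist}
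 q_\eps y_\eps=y_\eps''+iy_\eps+f-p_\eps y_\eps\to y''+iy+f
 \quad\text{in }\mathcal D'(0,\infty).
\end{equation}

Since $\dmn S$ is dense, we can choose $f$ so that $y$ has no zeros on some
compact interval in $(0,\infty)$ with nonempty interior $\Delta$. Then
$\int_\Delta|q_\eps|\,dx\le C$. By \eqref{Dist}, every weak-$*$ limit point $\mu$
of the measures $q_\eps\,dx$ on $\Delta$ satisfies $y\mu=y''+iy+f$. This
determines $\mu$, so the measures converge on $\Delta$.

Now $q_\eps(\lambda x)=\lambda^{-2}q_{\eps/\lambda}(x)$ for $\lambda>0$. Hence the
measures are bounded and converge on every interval $\lambda\Delta$, and thus
they converge vaguely on $(0,\infty)$. By the same identity, the limit $\mu$ is
such that $x\,d\mu$ is invariant under dilations. Therefore
$d\mu=c_+x^{-2}dx$ for some real $c_+$.

The limit has no atoms, and $q_\eps+Cx^{-2}\ge0$ on $[\frac12,3]$ for small $\eps$.
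It follows that
$$
 R\int_R^{\lambda R}q\,dt=\int_1^\lambda q_\eps\,dx\to c_+(1-\lambda^{-1})
$$
uniformly in $\lambda\in[1,2]$. Summing over the intervals $[2^kR,2^{k+1}R]$, we
see that the improper integral $\int_R^\infty q\,dt$ converges and equals
$(c_++o(1))/R$. This is \eqref{Tail}. Finally, \eqref{Dist} for arbitrary $f$
gives $(\tau-i)y=f$ on $\Real_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Necessity}(ii)]
The function $Q_\eps$ is bounded and vanishes at infinity, and $p_\eps\in L_1$.
So the terms after the first in \eqref{Form} define a compact operator from
$W_2^1(\Real)$ to $W_2^{-1}(\Real)$. This operator is norm continuous in
$\eps>0$, because $Q_\eps$ is continuous in $L_\infty$ and $p_\eps$ in $L_1$.
Hence the resolvent of $S_\en$ differs from the free resolvent by a compact
operator, and the min-max values $E_k(\eps)$ of $S_\en$ are continuous in $\eps$.

Suppose that $S_\en\to S$ in the norm resolvent sense. Compactness of the
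resolvent difference passes to the limit. By Weyl's theorem, $S$ and all $S_\en$
have essential spectrum $[0,\infty)$.

On an interval containing three zeros of a nontrivial solution of \eqref{Zero},
the Dirichlet problem for $-d^2/dt^2+q$ has a negative eigenvalue. So there are
real $\varphi_1,\varphi_2,\ldots\in C_0^\infty(\Real)$ with disjoint supports and
$\int(\varphi_k'^2+q\varphi_k^2)\,dt=-1$. The functions
$w_k=\eps^{1/2}\varphi_k(\cdot/\eps)$ satisfy $\fs_\eps(w_k,w_k)=-1+O(\eps)$ and
$\|w_k\|=\eps\|\varphi_k\|$. Therefore $E_k(\eps)\to-\infty$ as $\eps\to0$, for
every $k$.

Fix $E<0$ and a small $\eps_0>0$, and choose $k$ with $E_k(\eps_0)>E$. By
continuity, $E_k(\eps)=E$ for some $\eps<\eps_0$. Thus $E$ is an eigenvalue of
$S_\en$ for arbitrarily small $\eps$, and so it belongs to the spectrum of $S$.
The spectrum of $S$ then contains $(-\infty,0)$, which contradicts the
description of its essential spectrum.
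\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} S.~Albeverio, C.~Cacciapuoti, and D.~Finco,
Coupling in the singular limit of thin quantum waveguides.
J. Math. Phys. \textbf{48} (2007), 032103.

\bibitem{BFT} J.~F.~Brasche, R.~Figari, and A.~Teta,
Singular Schr\"odinger operators as limits of point interaction Hamiltonians.
Potential Anal. \textbf{8} (1998), 163--178.

\bibitem{CNS} A.~Czemerinski, J.~Nunes, and S.~V.~Shabanov,
Regularization independence in the one-dimensional Schr\"odinger equation with
delta potential. arXiv:2611.14843.

\bibitem{DR} J.~Derezi\'nski and S.~Richard,
On Schr\"odinger operators with inverse square potentials on the half-line.
Ann. Henri Poincar\'e \textbf{18} (2017), 869--928.

\bibitem{G12} Yu.~Golovaty,
Schr\"odinger operators with $(\alpha\delta'+\beta\delta)$-like potentials: norm
resolvent convergence and solvable models.
Methods Funct. Anal. Topology \textbf{18} (2012), 243--255.

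\bibitem{G13} Yu.~Golovaty,
1D Schr\"odinger operators with short range interactions: two-scale
regularization of distributional potentials.
Integral Equations Operator Theory \textbf{75} (2013), 341--362; arXiv:1202.4711.

\bibitem{G19} Yu.~Golovaty,
1-D Schr\"odinger operators with Coulomb-like potentials. arXiv:1901.07218.

\bibitem{GH10} Yu.~Golovaty and R.~Hryniv,
On norm resolvent convergence of Schr\"odinger operators with $\delta'$-like
potentials. J. Phys. A \textbf{43} (2010), 155204;
Corrigendum, \textbf{44} (2011), 049802.

\bibitem{GH13} Yu.~Golovaty and R.~Hryniv,
Norm resolvent convergence of singularly scaled Schr\"odinger operators and
$\delta'$-potentials. Proc. Roy. Soc. Edinburgh Sect. A \textbf{143} (2013),
791--816; arXiv:1108.5345.

\bibitem{GH25} Yu.~Golovaty and R.~Hryniv,
On negative eigenvalues of 1D Schr\"odinger operators with $\delta'$-like
potentials. arXiv:2504.14934.

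\bibitem{Hartman} P.~Hartman,
\textit{Ordinary Differential Equations.} Wiley, New York, 1964.

\bibitem{Hille} E.~Hille,
Non-oscillation theorems. Trans. Amer. Math. Soc. \textbf{64} (1948), 234--252.

\bibitem{KM} T.~Kusano and V.~Mari\'c,
Regularly varying solutions of perturbed Euler differential equations and related
functional differential equations.
Publ. Inst. Math. (Beograd) \textbf{88(102)} (2010), 1--20.

\bibitem{Maric} V.~Mari\'c,
\textit{Regular Variation and Differential Equations.}
Lecture Notes in Math. 1726, Springer, 2000.

\bibitem{PP} A.~Pilipenko and Yu.~Prykhodko,
A limit theorem for singular stochastic differential equations. arXiv:1609.01185.

\bibitem{Seba} P.~\v Seba,
Schr\"odinger particle on a half line.
Lett. Math. Phys. \textbf{10} (1985), 21--27.

\end{thebibliography}
\end{document}
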